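\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bE{\mathbb E}
\def\bH{\mathbb H}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\fg{\mathfrak g}
\def\eps{\varepsilon}
\def\id{\mathrm I}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\IM}{Im}
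\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Weyl laws beyond H\"ormander's remainder]{Weyl laws beyond H\"ormander's remainder on stratified Lie groups and their compact nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sub-Laplacians in divergence form with a potential on stratified groups and their nilmanifolds. We prove that the semiclassical trace expansion of the functional calculus remains valid for spectral projectors, with a relative error $O(\eps^\kappa)$ whose exponent is read off from the Lie bracket. The energy may be critical and nothing is assumed on the dynamics. One can take $\kappa=2$ on M\'etivier groups with centre of dimension at least two, which is optimal, and $\kappa=\lceil r/2\rceil$ on free nilpotent groups of step $r\geq4$ with at least three generators. Thus the Weyl law can have arbitrarily many terms. We also construct a group of step three on which the error $O(\eps)$ cannot be improved.
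\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For elliptic operators, H\"ormander's theorem \cite{Ho} and its semiclassical versions \cite{DS,Iv} give a remainder in the Weyl law that is smaller than the leading term by one power of the semiclassical parameter $\eps$. The round sphere attains this bound, and improvements require hypotheses on periodic trajectories \cite{DG}. So the counting function has only one term in general, although smooth functions of the operator have complete trace expansions.

For sub-Laplacians, the leading term goes back to M\'etivier \cite{Me}; see also \cite{CHT}. Precise remainders have been obtained in special geometries, for instance on Heisenberg nilmanifolds with constant coefficients \cite{St} and in the four-dimensional quasi-contact case \cite{Sa}. Fischer and Mikkelsen developed a smooth semiclassical functional calculus on graded groups and nilmanifolds \cite[Theorem 6.7]{FM}. They deduced the leading term of the Weyl law for sub-Laplacians in divergence form with a confining potential \cite[Theorem 1.1]{FM}, with no rate of convergence. Related leading terms are computed by operator-theoretic methods in \cite{MSZ,LMSZ,Po}.

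Our aim is to show that, for the operators of \cite[Theorem 1.1]{FM} and on many groups, the remainder is much smaller than H\"ormander's, whatever the coefficients, the potential and the energy.

\subsection*{The main result}

\begin{setting}\label{set}
Let $G$ be a stratified group of step $r\geq2$, with Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_r$. We set $n_j=\dim\fg_j$ and $Q=\sum jn_j$, and fix a basis $X_1,\dots,X_{n_1}$ of $\fg_1$. Let $C^\infty_{l,b}(G)$ be the space of functions whose left-invariant derivatives of all orders are bounded. We consider
$$
T(\eps)=\eps^2\cL_A+V,\qquad \cL_A=-\sum_{1\le i,j\le n_1}X_i\,a_{i,j}\,X_j,
$$
where $a_{i,j},V\in C^\infty_{l,b}(G)$, the matrix $A=(a_{i,j})$ is real symmetric with $A\geq c>0$, and $V\geq0$. We fix $E_0<\liminf_{x\to\infty}V(x)$.

On a compact nilmanifold $M=\Gamma\backslash G$, the coefficients are smooth on $M$ and $E_0$ is arbitrary.
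\end{setting}

The condition on $E_0$ is the confinement used in the proof of \cite[Theorem 1.1]{FM}. For $E\le E_0$, let $N(\eps,E)$ be the rank of $1_{(-\infty,E]}(T(\eps))$, and let $e_\eps(x,E)$ be its integral kernel at $(x,x)$.

For $\tau\in\fg_r^*$ and $1\le j<r$, we set
$$
J_j(\tau):\fg_j\to\fg_{r-j}^*,\quad X\mapsto\tau([X,\cdot\,]),
\qquad \varsigma_j(\tau)=\min_{|X|=1}|J_j(\tau)X|,
$$
using any Euclidean norms. Let $\theta_j$ be the supremum of the numbers $\theta\geq0$ such that
\begin{equation}\label{eq_theta}
\big|\{\tau\in\fg_r^*:\ |\tau|\le1,\ \varsigma_j(\tau)\le t\}\big|=O(t^\theta)\qquad\text{as }t\to0.
\end{equation}

\begin{definition}\label{def_adm}
A number $\kappa\in[1,r]$ is \emph{admissible} when, with the convention $1/0=\infty$,
$$
(\kappa-1)\sum_{1\le j<\kappa}\frac1{j\theta_j}<1 .
$$
\end{definition}

\begin{theorem}\label{thm_main}
In Setting \ref{set}, let $\kappa$ be admissible. As $\eps\to0$, uniformly in $E\le E_0$,
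\begin{equation}\label{eq_main}
\eps^QN(\eps,E)=\sum_{0\le j<\kappa}\eps^j\int_Gw_j(x,E)\,dx+O(\eps^\kappa).
\end{equation}
Unless $G$ is the three-dimensional Heisenberg group $\bH_1$, we also have, uniformly in $x$ and $E\le E_0$,
\begin{equation}\label{eq_pt}
\eps^Qe_\eps(x,E)=\sum_{0\le j<\kappa}\eps^jw_j(x,E)+O(\eps^\kappa).
\end{equation}
The coefficients have the form
$$
w_j(x,E)=\sum_{l=0}^jc_{j,l}(x)\frac{(E-V(x))_+^{p_{j,l}}}{\Gamma(p_{j,l}+1)},
\qquad p_{j,l}=\frac{Q-j}2-l .
$$
The functions $c_{j,l}$ are bounded and continuous, depend only on the jets of $A$ and $V$, and vanish for odd $j$. The leading coefficient is that of \cite{FM}: if $\mu$ is the Plancherel measure, then
$$
w_0(x,E)=\int_{\widehat G}\tr1_{(-\infty,E]}\Big(-\sum_{i,j}a_{i,j}(x)\pi(X_i)\pi(X_j)+V(x)\Big)d\mu(\pi).
$$
The same statements hold on $M$.
\end{theorem}

Integrating in $E$ gives the corresponding expansions for the trace and the diagonal of $f(T(\eps))$, for every left-continuous function $f$ of bounded variation vanishing above $E_0$. The error is $O(\eps^\kappa\operatorname{Var}f)$. Taking $V=0$ on $M$ gives a high-energy Weyl law for $\cL_A$ with remainder $O(\lambda^{(Q-\kappa)/2})$.

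\subsection*{Applications and optimality}

The value $\kappa=1$ is always admissible and corresponds to H\"ormander's bound. The substance of the theorem is the range $\kappa>1$. Recall that a M\'etivier group is a group of step two for which $J_1(\tau)$ is invertible whenever $\tau\neq0$; groups of Heisenberg type are examples.

\begin{corollary}\label{cor}
The expansion \eqref{eq_main} holds
\begin{enumerate}
\item for some $\kappa>1$, as soon as $J_1(\tau)$ is injective for one $\tau$;
\item for $\kappa=2$ on M\'etivier groups with $n_2\geq2$, and for every $\kappa\in[1,2)$ on Heisenberg groups;
\item for $\kappa=\lceil r/2\rceil$ on free nilpotent groups of step $r\geq4$ with at least three generators.
\end{enumerate}
\end{corollary}

The exponent $2$ in Part (2) is the best possible, because a term of order $\eps^2$ is really present.

\begin{proposition}\label{prop_second}
On any group $G$, if $A=\id$ and $\inf V<E_0$, then
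$$
\liminf_{\eps\to0}\ \eps^{-2}\sup_{E\le E_0}\Big|\eps^QN(\eps,E)-\int_Gw_0(x,E)\,dx\Big|>0 .
$$
\end{proposition}

One may now hope that H\"ormander's bound can be improved on every non-abelian group. This is false.

\begin{theorem}\label{thm_ex}
There are a group $G$ of step three, a constant matrix $A$ and a potential $V$ as in Setting \ref{set}, an energy $E_*<E_0$ and constants $c,C>0$ with the following property. Along a sequence $\eps\to0$, the operator $T(\eps)$ has at least $c\,\eps^{1-Q}$ eigenvalues in $[E_*-C\eps^2,E_*+C\eps^2]$. In particular, the uniform error $O(\eps)$ in \eqref{eq_main} cannot be replaced with $o(\eps)$.
\end{theorem}

We do not determine the largest exponent for each individual group. For example, on the Engel group and on $\bH_1\times\bR$ we obtain only $\kappa=1$. Nor do we treat the general pseudo-differential operators of \cite{FM}.

\subsection*{Novelty and earlier ideas}

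The new ingredient in Theorem \ref{thm_main} is a correction of spatial cut-offs, built from the coadjoint action, whose commutator with the operator has size $\eps^{\lceil\kappa\rceil}$ rather than $\eps$ away from the degenerate $\tau$. In step two it reduces to the guiding centre of a charged particle. That a slow magnetic drift improves spectral remainders is a theme of Ivrii's work \cite{Iv}, from which we also take the rescaling near turning points. The slow dynamics on groups of Heisenberg type is described in \cite{FF}.

With these cut-offs we compare $T(\eps)$ with a non-trapping model. Complete expansions for non-trapping Euclidean operators go back to \cite{PS}, and spectral functions of operators that agree on a large ball are compared in \cite{GPS}. We treat the model by Mourre's method with multiple commutators \cite{JMP}, and our Tauberian step is a variant of Pleijel's formula \cite{Pl}.

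The example in Theorem \ref{thm_ex} imitates the equal actions of closed geodesics on a Zoll surface. Its quasimodes travel along abnormal curves, like the waves on the Engel group studied in \cite{Be}.

\subsection*{Organisation of the paper}

Section \ref{sec_prel} contains the smooth functional calculus in the form we need. The model is studied in Section \ref{sec_model} and the cut-offs are built in Section \ref{sec_cut}. They are combined into a local Weyl law in Section \ref{sec_loc}. Theorem \ref{thm_main}, Corollary \ref{cor} and Proposition \ref{prop_second} are proved in Section \ref{sec_weyl}, and Theorem \ref{thm_ex} in Section \ref{sec_ex}.

\section{Preliminaries on stratified groups and the smooth functional calculus}\label{sec_prel}

\subsection{Notation and Sobolev spaces}

We identify $G$ with $\fg$, so that the neutral element is $0$, and we view $\fg$ as the space of left-invariant vector fields. The dilation $D_t$, $t\in\bR$, acts by $t^j$ on $\fg_j$. We write $b_h=b\circ D_h$ and $\cE b=\partial_hb_h|_{h=1}$. We fix a homogeneous quasi-norm $|x|$, with balls $B_R$ centred at $0$, and a smooth weight $\langle x\rangle\simeq1+|x|$ whose left-invariant derivatives of positive order are bounded. The monomial $X^\alpha$ in an adapted basis of $\fg$ has homogeneous degree $[\alpha]$.

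For $s\in\bZ$, the Sobolev space $L^2_s$ has norm $\|\cdot\|_s$. We write $\|\cdot\|=\|\cdot\|_0$ and $L^2_\infty=\bigcap_sL^2_s$. We use the following facts \cite{Fo,FR}: $L^2_s\subset C_b(G)$ for $s>Q/2$; the spaces $\cX_{s,N}=\langle x\rangle^{-N}L^2_s$ have intersection $\cS(G)$; and $\id+\cL_a:L^2_{s+2}\to L^2_s$ is an isomorphism when $a$ is a constant positive definite matrix.

In this section we consider
\begin{equation}\label{eq_H}
H=\cL_{a_h}+W_h,\qquad 0<h\le1,
\end{equation}
where $a$ and $W$ range over bounded subsets of $C^\infty_{l,b}(G)$, with $a\geq c>0$ and $W\geq-2$. All estimates are uniform in $(a,W,h)$.

For $s\geq0$, freezing the coefficients on balls of a small fixed radius gives $\|u\|_{s+2}\lesssim\|(H+3)u\|_s$. By the continuity method, $H+3:L^2_{s+2}\to L^2_s$ is an isomorphism with uniform bounds. This extends to $s=-1$ by the Lax--Milgram lemma, and to $s\le-2$ by duality. Hence $R(\zeta)=(H-\zeta)^{-1}$ has norm $O(|\IM\zeta|^{-1})$ on every $L^2_s$.

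\subsection{The smooth functional calculus}

We denote by $\Upsilon_p=\lambda_+^{p-1}/\Gamma(p)$ the usual entire family of homogeneous distributions, so that $\Upsilon_p'=\Upsilon_{p-1}$. We denote by $\cG^0$ the space of functions with $|g^{(n)}(\lambda)|\le C_n(1+|\lambda|)^{-n}$ for all $n$.

\begin{lemma}\label{lem_fc}
\begin{enumerate}
\item The map $f\mapsto f(H)\delta_0$ is bounded from $\cS(\bR)$ to $\cS(G)$.
\item If $g$ stays in a bounded subset of $\cG^0$, then $g(H)\delta_0$ coincides outside $B_{1/4}$ with an element of a bounded subset of $\cS(G)$.
\item For every $J$, there is a seminorm $\|\cdot\|_{(J)}$ on $\cS(\bR)$ such that
$$
f(H)\delta_0(0)=\sum_{j<J}h^j\sum_{l=0}^jc_{j,l}[a,W]\,\big\langle\Upsilon_{p_{j,l}},f(W(0)+\cdot\,)\big\rangle+O\big(h^J\|f\|_{(J)}\big).
$$
The numbers $c_{j,l}[a,W]$ are bounded, depend continuously on the jets of $a$ and $W$ at $0$, vanish for odd $j$, and satisfy
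\begin{equation}\label{eq_scal}
c_{j,l}[a\circ D_t,\ t'\,W\circ D_t+t'']=t^j(t')^l\,c_{j,l}[a,W].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator $[H,\langle x\rangle^N]$ maps $\cX_{s+1,N-1}$ to $L^2_s$. By induction on $N$, the resolvent $R(\zeta)$ maps $\cX_{s,N}$ to $\cX_{s+2,N}$, with norm at most $C(\langle\zeta\rangle/\operatorname{dist}(\zeta,\operatorname{sp}H))^{N+1}$. We use the Helffer--Sj\"ostrand formula \cite{DS}
\begin{equation}\label{eq_HS}
f(H)=\frac1\pi\int_\bC\bar\partial\tilde f(\zeta)R(\zeta)\,L(d\zeta),
\end{equation}
where $\bar\partial\tilde f$ decays rapidly and vanishes to high order on $\bR$. It shows that $f(H)$ is bounded on each $\cX_{s,N}$. We also have $f(H)=R(-3)^nf_n(H)$ with $f_n=(\lambda+3)^nf$, and $\delta_0\in\cX_{-Q,N}$ for all $N$. Part (1) follows.

For Part (2), the even symbol $g(\xi^2-3)$ has a Fourier transform that is Schwartz away from $0$. We may therefore write it as $g_1(\xi)+f(\xi^2-3)$, where $f$ is bounded in $\cS(\bR)$, and $g_1$ is bounded and even with $\widehat g_1$ supported in a small fixed interval. By finite propagation speed for $\cos(t\sqrt{H+3})$, see \cite{Si}, the distribution $g_1(\sqrt{H+3})\delta_0$ is supported in $B_{1/4}$. We conclude with Part (1).

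For Part (3), let $a^{(j)}$ and $W^{(j)}$ be the homogeneous terms of degree $j$ in the Taylor series at $0$. By the stratified Taylor inequality,
$$
H=\sum_{j<J}h^j\big(\cL_{a^{(j)}}+W^{(j)}\big)+O(h^J)\quad\text{as maps }\cX_{s+2,N+J}\to\cX_{s,N}.
$$
We iterate the resolvent identity in \eqref{eq_HS}. The coefficient of $h^j$ is obtained by replacing $R$ with the sum of the products
\begin{equation}\label{eq_prod}
(-1)^nR_0P_1R_0\cdots P_nR_0,\qquad P_i\in\{\cL_{a^{(j_i)}},W^{(j_i)}\},\quad j_i\geq1,\quad\sum j_i=j,
\end{equation}
where $R_0$ is the resolvent of $\cL_{a(0)}+W(0)$. Expanding both factors of $R(-3)^nf_n(H)$ shows that the resulting expansion of $f(H)\delta_0$ holds in $\cS(G)$.

Let $\Theta_{j,l}(f)$ be the contribution at $0$ of the products with exactly $l$ factors $W^{(j_i)}$. It is the coefficient of $t^l$ when $W-W(0)$ is multiplied by $t\in[0,1]$. Hence $\Theta_{j,l}$ is a tempered distribution in $f$, with uniform bounds, and it depends continuously on the jets. After translating the energy by $W(0)$, it is supported in $[0,\infty)$, since $R_0$ is holomorphic elsewhere. Conjugating \eqref{eq_prod} with a dilation gives
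$$
\Theta_{j,l}(f)=t^{Q-j-2l}\,\Theta_{j,l}\big(f(t^2\,\cdot)\big),\qquad t>0 .
$$
So $\Theta_{j,l}$ is a multiple of $\Upsilon_{p_{j,l}}$. Formula \eqref{eq_scal} is read off from \eqref{eq_prod}. Finally, conjugation with $D_{-1}$ fixes $R_0$ and $\delta_0$ and multiplies \eqref{eq_prod} by $(-1)^j$, so the odd terms vanish.
\end{proof}

\section{The spectral function of a non-trapping model}\label{sec_model}

In Sections \ref{sec_model}--\ref{sec_loc}, the operator \eqref{eq_H} satisfies the following additional assumption.

\begin{hypothesis}\label{hyp}
The functions $a-a(0)$ and $W-W(0)$ stay in bounded subsets of $C_c^\infty(G)$, and
$$
W(0)=\pm1,\qquad|W-W(0)|\le\tfrac18,\qquad|\cE W|\le\tfrac18,\qquad\cE a\le a .
$$
\end{hypothesis}

We fix $f_0\in C_c^\infty(-3,\frac12)$ equal to $1$ on $[-2,\frac14]$, and set
$$
\psi=f_0(H)\delta_0,\qquad e_H=\|1_{(-\infty,0]}(H)\psi\|^2 .
$$
By Lemma \ref{lem_fc}, $\psi$ is bounded in $\cS(G)$. It vanishes if $W(0)=1$.

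\begin{proposition}\label{prop_model}
If $W(0)=-1$, then for every $J$,
$$
e_H=\sum_{j<J}h^j\sum_{l=0}^j\frac{c_{j,l}[a,W]}{\Gamma(p_{j,l}+1)}+O(h^J).
$$
\end{proposition}

The proof uses the skew-adjoint generator $\cA=\cE+Q/2$ of the unitary dilations.

\begin{lemma}\label{lem_mourre}
Let $W(0)=-1$ and $u\in\cS(G)$. The spectral measure of $H$ at $u$ has a smooth density on $(-\frac14,\frac14)$. Its derivative of order $n$ is bounded by $C_n\sum_{j\le n+3}\|\cA^ju\|^2$.
\end{lemma}

\begin{proof}
Set $H_0=H$ and $H_{j+1}=[H_j,\cA]$. Then
$$
H_j=\cL_{((2-\cE)^ja)_h}+((-\cE)^jW)_h
$$
is uniformly bounded from $L^2_1$ to $L^2_{-1}$. For $|\lambda|\le\frac14$, Hypothesis \ref{hyp} gives
\begin{equation}\label{eq_mourre}
H_1-\tfrac12(H-\lambda)\geq\tfrac12\cL_{a_h}+\tfrac3{16}.
\end{equation}
Let $N=n+2$, let $\zeta=\lambda+i\eta$ with $\eta>0$, and set
$$
H(t)=\sum_{j\le N}\frac{(-it)^j}{j!}H_j,\qquad u(t)=\sum_{j\le N}\frac{(it)^j}{j!}\cA^ju .
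$$
If $q=\langle(H(t)-\zeta)v,v\rangle$, then \eqref{eq_mourre} yields $-\IM q-\frac t2\RE q\geq(ct-Ct^3)\|v\|_1^2$. So there is a fixed $t_0>0$ such that $R_t=(H(t)-\zeta)^{-1}:L^2_{-1}\to L^2_1$ exists and has norm $O(1/t)$ for $0<t\le t_0$. For fixed $\eta$, it tends to $R(\zeta)$ as $t\to0$.

We have $H'(t)=-i[H(t),\cA]+O(t^N)$, and therefore
$$
\partial_tR_t^{n+1}=i[\cA,R_t^{n+1}]+O(t^{N-n-2}).
$$
These commutators exist because conjugation with $e^{t'\cA}$ acts smoothly on $H(t)$ in the norm of maps $L^2_1\to L^2_{-1}$. Also $u'(t)=i\cA u(t)+O(t^N\|\cA^{N+1}u\|)$. In the derivative of
$$
F(t)=\langle R_t^{n+1}u(t),u(-t)\rangle,
$$
the main terms cancel, since $i\cA$ is self-adjoint. Thus $F'(t)$ and $F(t_0)$ are $O(\sum_{j\le N+1}\|\cA^ju\|^2)$. The same bound follows for $F(0)=\langle R(\zeta)^{n+1}u,u\rangle$, uniformly in $\eta$. We conclude with Stone's formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_model}]
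On $(-\infty,\frac14)$, the distribution $f\mapsto f(H)\delta_0(0)$ is the spectral measure at $\psi$. Let $\varrho\in C_c^\infty(-\frac18,\frac18)$ have integral one and vanishing moments of orders $1,\dots,N$. For $0<t\le1$, let $f_t$ be the convolution of $1_{(-\infty,0]}$ with $t^{-1}\varrho(\cdot/t)$, cut off smoothly below $-2$. Lemma \ref{lem_mourre} and the smoothness of $\Upsilon_p$ near $1$ give
$$
f_t(H)\delta_0(0)=e_H+O(t^N),\qquad\langle\Upsilon_p,f_t(\cdot-1)\rangle=\frac1{\Gamma(p+1)}+O(t^N).
$$
We have $\|f_t\|_{(J+1)}\lesssim t^{-n}$ for an integer $n\geq1$ that depends on $J$ but not on $N$. We apply Lemma \ref{lem_fc} (3) at order $J+1$, with $t=h^{1/n}$ and $N=nJ$.
\end{proof}

\section{Almost central cut-offs}\label{sec_cut}

\subsection{Statement}

For an operator $P$ on $L^2_\infty$, we write $P=O(\gamma)$ when for every $s$ there are $s'$ and $C$, independent of the parameters, with $\|Pu\|_s\le C\gamma\|u\|_{s'}$. For a vector, $O(\gamma)$ refers to every norm $\|\cdot\|_s$. As usual, $O(h^\infty)$ means $O(h^N)$ for all $N$.

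\begin{proposition}\label{prop_cut}
Let $\kappa$ be admissible. There are a finite decomposition $\psi=\sum_\nu\psi_\nu$ in $\cS(G)$, numbers $d_\nu,\gamma_\nu$ with
\begin{equation}\label{eq_sum}
h^C\lesssim d_\nu,\gamma_\nu\lesssim1,\qquad\sum_\nu\sqrt{d_\nu\gamma_\nu}\lesssim h^{\kappa/2},
\end{equation}
and operators $\Phi_\nu,\Phi'_\nu:L^2_\infty\to C_c^\infty(B_{1/h})$ such that, uniformly in $\nu$:
\begin{enumerate}
\item $\|\psi_\nu\|_s+\|\cA^s\psi_\nu\|\le C_s\sqrt{d_\nu}$ for all $s\in\bN_0$;
\item for $\Phi\in\{\Phi_\nu,\Phi_\nu'\}$, we have $\Phi=O(1)$, $[H,\Phi]=O(\gamma_\nu)$ and $(\id-\Phi)\psi_\nu=O(h^\infty)$;
\item $[H,\Phi_\nu]\Phi'_\nu=O(h^\infty)$.
\end{enumerate}
\end{proposition}

We fix $\phi,\phi'\in C_c^\infty(B_1)$ with $\phi'=1$ on $B_{1/2}$ and $\phi=1$ near $\supp\phi'$, both real-valued. If $\kappa=1$, one piece suffices, with $d=1$, $\gamma=h$, $\Phi=\phi_h$ and $\Phi'=\phi'_h$.

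From now on $\kappa>1$ and $k=\lceil\kappa\rceil\le r$. We decrease the $\theta_j$, $j<k$, slightly, so that \eqref{eq_theta} holds with $\theta=\theta_j$ and the inequality in Definition \ref{def_adm} persists. We set
$$
\omega=\sum_{j<k}\frac1{j\theta_j},\qquad\omega_j=\frac1{\omega\theta_j},
\qquad\text{so that}\qquad\kappa-1<\frac1\omega,\quad\sum_{j<k}\frac{\omega_j}j=1,\quad\omega_j\le k-1 .
$$
We work with a parameter $\Lambda$ such that $1\le\Lambda\lesssim1/h$.

\subsection{Central multipliers}

Let $z\in\fg_r$ be the last component of $x\in G$. We write $m(\tau)$ for the Fourier multiplier $m(-i\partial_z)$; it commutes with all left-invariant vector fields. We say that $m\in\cM_\Lambda$ when $|\partial^\beta m|\le C_\beta\Lambda^{(k-1)|\beta|}\langle\tau\rangle^C$ with uniform constants. For such $m$ and for $b\in\bC+C_c^\infty(G)$,
\begin{equation}\label{eq_exp}
m(\tau)\,b_h=\sum_{|\beta|<N}\frac{h^{r|\beta|}}{\beta!}\big((-i\partial_z)^\beta b\big)_h\,(\partial^\beta m)(\tau)+O\big((h^r\Lambda^{k-1})^N\big).
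\end{equation}
Indeed, write $b$ as a Fourier integral in $z$, use $m(\tau)e^{ih^r\sigma\cdot z}=e^{ih^r\sigma\cdot z}m(\tau+h^r\sigma)$, and apply Taylor's formula to $m$. This gives the estimate with values in $L^2$. Derivatives $X^\alpha$ pass through $m(\tau)$ and produce terms of the same form. Note that $h^r\Lambda^{k-1}\le h^k\Lambda^{k-1}\lesssim h$.

Where $J_j$ is injective, we set
$$
J_j^+=(J_j^tJ_j)^{-1}J_j^t,\qquad\tilde\varsigma_j=\big(\tr(J_j^tJ_j)^{-1}\big)^{-1/2}.
$$
Elsewhere we set $\tilde\varsigma_j=0$. Then $\tilde\varsigma_j\simeq\varsigma_j$ is homogeneous of degree one. A complex change of $\tau$ of size $c\,\varsigma_j(\tau)$ turns $S=J_j^tJ_j$ into $S^{1/2}(\id+O(c))S^{1/2}$. Cauchy's inequalities therefore give
\begin{equation}\label{eq_cauchy}
|\partial^\beta\tilde\varsigma_j|\lesssim\varsigma_j^{1-|\beta|},\qquad|\partial^\beta J_j^+|\lesssim\varsigma_j^{-1-|\beta|}.
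\end{equation}
We fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By \eqref{eq_cauchy},
$$
\chi_\Lambda(\tau):=\prod_{j<k}\chi\big(\Lambda^{\omega_j}\tilde\varsigma_j(\tau)\big)\in\cM_\Lambda .
$$

\subsection{A cross-section for the coadjoint action}

The quotient $\bar G=G/\exp(\fg_k\oplus\dots\oplus\fg_r)$ acts on the ideal $\mathfrak m=\fg_{r-k+1}\oplus\dots\oplus\fg_r$. It acts on $\mathfrak m^*$ from the right by $\xi\cdot g=\xi\circ\operatorname{Ad}_g$. We write $\xi_j$ for the restriction of $\xi$ to $\fg_j$, and $\tau=\xi_r$.

\begin{lemma}\label{lem_section}
On the set of $\xi\in\mathfrak m^*$ where $J_1(\tau),\dots,J_{k-1}(\tau)$ are injective, there is a map $\xi\mapsto\mathbf g(\xi)\in\bar G$ with
\begin{equation}\label{eq_equiv}
\mathbf g(\xi\cdot g)=g^{-1}\mathbf g(\xi).
\end{equation}
If $q$ is a homogeneous polynomial of degree $j<k$ on $G$, then $\chi_\Lambda(\tau)q(\mathbf g(\xi))$ is a polynomial in $\xi_{r-1},\dots,\xi_{r-j}$ with coefficients in $\Lambda^j\cM_\Lambda$.
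\end{lemma}

\begin{proof}
For $g=\exp(v_1+\dots+v_{k-1})$ with $v_j\in\fg_j$, we have
$$
(\xi\cdot g)_{r-j}=J_j(\tau)v_j+F_j .
$$
Here $F_j$ is linear in $(\xi_r,\dots,\xi_{r-j})$, and is a polynomial in $v_1,\dots,v_{j-1}$ of homogeneous degree at most $j$. So the equations $J_j^+(\tau)(\xi\cdot g)_{r-j}=0$, $1\le j<k$, have a unique solution $g=\mathbf g(\xi)$, given recursively by $v_j=-J_j^+F_j$. As the action fixes $\tau$, uniqueness implies \eqref{eq_equiv}.

Let $\lambda_j=\sum_{i\le j}\omega_i/i\le1$. On $\supp\chi_\Lambda$ we have $|J_j^+|\lesssim\Lambda^{\omega_j}$. By induction, the coefficients of $v_j$ are bounded there by $\Lambda^{\omega_j+j\lambda_{j-1}}=\Lambda^{j\lambda_j}\le\Lambda^j$, up to a factor $C\langle\tau\rangle^C$. By \eqref{eq_cauchy}, each derivative in $\tau$ costs at most $\Lambda^{k-1}$.
\end{proof}

\subsection{Quantization}

Let $\sym$ be the symmetrisation map from polynomials on $\mathfrak m^*$ to left-invariant operators, normalised so that $\xi(Y)$ becomes $-iY$. It intertwines the adjoint actions \cite{CG}:
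\begin{equation}\label{eq_sym}
[X,\sym p]=\sym\big(\partial_{t=0}\,p(\xi\cdot e^{tX})\big),\qquad X\in\fg .
\end{equation}
It is linear over polynomials in $\tau$, because $\fg_r$ is central. We extend it linearly over the multipliers $m(\tau)$, and \eqref{eq_sym} remains valid.

The Taylor series of a smooth function $u$ reads $u(xg)\sim\sum_\alpha X^\alpha u(x)\,q_\alpha(g)$, where $q_\alpha$ is a homogeneous polynomial of degree $[\alpha]$ and $q_0=1$. By \eqref{eq_equiv}, the class of $x\,\mathbf g(\xi)$ is invariant under $(x,\xi)\mapsto(xg,\xi\cdot g)$. This leads us to define
$$
\Phi[\phi,\Lambda]=\sum_{[\alpha]<k}(X^\alpha\phi_h)\,B_\alpha,\qquad B_\alpha=\sym\big(\chi_\Lambda\,q_\alpha\circ\mathbf g\big),
$$
and likewise $\Phi[\phi',\Lambda]$.

\begin{lemma}\label{lem_Phi}
The operator $\Phi=\Phi[\phi,\Lambda]$ satisfies $\Phi=O(1)$ and $[H,\Phi]=O(h^k\Lambda^{k-1})$. Moreover, let $b\in C_c^\infty(G)$ and $m\in\cM_\Lambda$ be such that $\phi=1$ near $\supp b$ and $\chi_\Lambda=1$ near $\supp m$. Then
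\begin{equation}\label{eq_disj}
(\id-\Phi)\,b_hX^\beta m(\tau)=O(h^\infty).
\end{equation}
The same holds with $\phi'$ in place of $\phi$.
\end{lemma}

\begin{proof}
We have $X^\alpha\phi_h=O(h^{[\alpha]})$ and $B_\alpha=O(\Lambda^{[\alpha]})$, so $\Phi=O(1)$.

Let $X\in\fg_1$, and let $\tilde X$ be the corresponding right-invariant vector field. Put $P_j(x,g)=\sum_{[\alpha]=j}X^\alpha\phi_h(x)q_\alpha(g)$. Comparing homogeneous terms in $X_x\phi_h(xg)=\tilde X_g\phi_h(xg)$ gives $X_xP_j=\tilde X_gP_{j+1}$. By \eqref{eq_equiv} and \eqref{eq_sym}, the symbol of $[X,\Phi]$ is
$$
\chi_\Lambda\sum_{j<k}(X_xP_j-\tilde X_gP_j)(x,\mathbf g(\xi))=\chi_\Lambda\,(X_xP_{k-1})(x,\mathbf g(\xi)).
$$
Hence
$$
[X,\Phi]=\sum_{[\alpha]=k-1}(XX^\alpha\phi_h)B_\alpha=O(h^k\Lambda^{k-1}).
$$
Next, let $b$ be $W$ or an entry of $a$. By Lemma \ref{lem_section}, the vector fields occurring in $B_\alpha$ have degree at least $r-[\alpha]$. Together with \eqref{eq_exp}, this gives
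$$
(X^\alpha\phi_h)[b_h,B_\alpha]=O\Big((h\Lambda)^{[\alpha]}\big(h^{r-[\alpha]}+h^r\Lambda^{k-1}\big)\Big)=O(h^r\Lambda^{k-1}).
$$
The Leibniz rule now yields the bound on $[H,\Phi]$.

For \eqref{eq_disj}, use \eqref{eq_exp} to move the multipliers in $\Phi$ to the right of $b_h$. Every term of the expansion vanishes by the support conditions.
\end{proof}

\subsection{Proof of Proposition \ref{prop_cut}}

Fix $\Lambda_1>1$ with $\Lambda_1^{\omega_j}\geq4$ for all $j<k$, and put $\Lambda_\nu=\Lambda_1^\nu$. Then $\chi_{\Lambda_{\nu+1}}=1$ near $\supp\chi_{\Lambda_\nu}$. Let $n\geq1$ be the least integer with $\Lambda_n\geq1/h$. We set
$$
m_0=\chi_{\Lambda_0},\qquad m_\nu=\chi_{\Lambda_\nu}-\chi_{\Lambda_{\nu-1}}\quad(0<\nu<n),\qquad m_n=1-\chi_{\Lambda_{n-1}},
$$
and
$$
\psi_\nu=m_\nu(\tau)\psi,\qquad d_\nu=\Lambda_\nu^{-1/\omega},\qquad\gamma_\nu=h^k\Lambda_\nu^{k-1}.
$$
Then $d_\nu\gamma_\nu=h^\kappa(h\Lambda_\nu)^{k-\kappa}\Lambda_\nu^{\kappa-1-1/\omega}$. The last exponent is negative, so \eqref{eq_sum} holds.

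For $\nu\geq1$, each point of $\supp m_\nu$ satisfies $\varsigma_j\lesssim\Lambda_\nu^{-\omega_j}$ for some $j<k$. By \eqref{eq_theta} and homogeneity, $\int_{\supp m_\nu}\langle\tau\rangle^{-n_r-1}d\tau\lesssim d_\nu$. Moreover, $[\cA,m(\tau)]=-r(\tau\cdot\partial_\tau m)(\tau)$, and the functions $(\tau\cdot\partial_\tau)^sm_\nu$ are uniformly bounded because the $\tilde\varsigma_j$ are homogeneous. As $\psi$ is bounded in $\cS(G)$, the Plancherel formula in $z$ gives Part (1).

For $\nu<n$, we take $\Phi'_\nu=\Phi[\phi',\Lambda_{\nu+1}]$ and $\Phi_\nu=\Phi[\phi,\Lambda_{\nu+2}]$. If $b\in C_c^\infty(B_{1/2})$ equals $1$ near $0$, then $\psi_\nu=m_\nu(\tau)b_h\psi+O(h^\infty)$. So Part (2) follows from \eqref{eq_exp} and Lemma \ref{lem_Phi}. For Part (3), write
$$
[H,\Phi_\nu]\Phi'_\nu=(\id-\Phi_\nu)H\Phi'_\nu-H(\id-\Phi_\nu)\Phi'_\nu .
$$
Both $\Phi'_\nu$ and $H\Phi'_\nu$ are sums of terms to which \eqref{eq_disj} applies.

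For $\nu=n$, we have $\gamma_n\simeq h$ and we take $\Phi'_n=\phi'_h$ and $\Phi_n=\phi_h$. Then Part (2) follows from \eqref{eq_exp} as before, and the operator in Part (3) is zero. \qed

\section{A local Weyl law}\label{sec_loc}

\subsection{Statement}

Let $K$ be any self-adjoint operator on $L^2(G)$ that is bounded below and coincides with $H$ on $C_c^\infty(B_{1/h})$. Put $\Pi_K=1_{(-\infty,0]}(K)$. By local regularity, the elements of the range of $\Pi_K$ are smooth in $B_{1/h}$. The kernel of $\Pi_K$ at $(0,0)$ is
$$
e_K=\sup\{|v(0)|^2:\ v=\Pi_Kv,\ \|v\|\le1\}.
$$
For $K=H$ this agrees with the earlier notation.

\begin{theorem}\label{thm_loc}
If $\kappa$ is admissible, then $e_K=e_H+O(h^\kappa)$, uniformly in $K$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm_loc}}

\subsubsection{Removing high energies}
Let $v=\Pi_Kv$ with $\|v\|\le1$. For $t\geq0$, put $v_t=e^{tK}v$, so that $\|v_t\|\le1$. Put $g_t(\lambda)=1_{\lambda>0}\,e^{-t\lambda}(1-f_0(\lambda))$. The functions $e^{t/8}g_t$ are bounded in $\cG^0$. Consider
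$$
F(t)=\langle\phi_hv_t,\,g_t(H)\delta_0\rangle .
$$
It is smooth and tends to $0$ at infinity, because $K$ is bounded on the range of $\Pi_K$. Since $Kv_t=Hv_t$ in $B_{1/h}$, Lemma \ref{lem_fc} (2) gives
$$
F'(t)=\langle v_t,[H,\phi_h]g_t(H)\delta_0\rangle=O(h^\infty e^{-t/8}).
$$
Thus $F(0)=v(0)-\langle v,\phi_h\psi\rangle=O(h^\infty)$. Taking the supremum over $v$, we obtain
\begin{equation}\label{eq_low}
e_K=\|\Pi_K\psi\|^2+O(h^\infty).
\end{equation}
This settles the case $W(0)=1$. We now assume $W(0)=-1$ and use Proposition \ref{prop_cut}.

\subsubsection{Resolvent estimates}
Put $b_\nu=\sqrt{d_\nu\gamma_\nu}$. For $\zeta=\pm i\eta$ with $\eta>0$, write $R=(H-\zeta)^{-1}$ and $R_K=(K-\zeta)^{-1}$. By Lemma \ref{lem_mourre}, the spectral measure of $H$ at $\psi_\nu$ has density $O(d_\nu)$ near $0$. All its moments are $O(d_\nu)$ as well. Hence
\begin{equation}\label{eq_R}
\|R\psi_\nu\|_s\lesssim\sqrt{d_\nu/\eta}.
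\end{equation}
Let $C_\nu=[H,\Phi_\nu]$ and $C_\nu'=[H,\Phi'_\nu]$. In the identity
$$
C_\nu R\psi_\nu=C_\nu R(\id-\Phi'_\nu)\psi_\nu+C_\nu\Phi'_\nu R\psi_\nu-C_\nu RC'_\nu R\psi_\nu,
$$
the first two terms are $O(h^\infty/\eta)$. We estimate the third with \eqref{eq_R}, and obtain for every $N$
\begin{equation}\label{eq_CR}
\|C_\nu R\psi_\nu\|\lesssim b_\nu(\gamma_\nu/\eta)^{3/2}+h^N/\eta .
\end{equation}
Since $K\Phi_\nu=H\Phi_\nu$, we have on $L^2_\infty$
\begin{equation}\label{eq_int}
R_K\Phi_\nu=\Phi_\nu R-R_KC_\nu R .
\end{equation}
At $\eta=\gamma_\nu$, the last three formulae give
\begin{equation}\label{eq_RK}
\gamma_\nu\|(K-i\gamma_\nu)^{-1}\psi_\nu\|\lesssim b_\nu .
\end{equation}
Here the errors $O(h^\infty)$ are absorbed thanks to the lower bounds in \eqref{eq_sum}. As $\gamma/|\lambda-i\gamma|$ is non-decreasing in $\gamma$, the bound \eqref{eq_RK} persists when $\gamma_\nu$ is replaced on the left with any smaller $\gamma>0$.

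\subsubsection{The Tauberian step}
Let $\nu,\nu'$ be two indices with $\gamma:=\gamma_\nu\le\gamma_{\nu'}$. We consider the measure $d\mathfrak n=1_{\eta>\gamma}\,d\eta+\gamma\delta_\gamma$ and the bounded function
$$
F_\gamma(\lambda)=\frac12-\frac1{2\pi}\sum_\pm\int\frac{d\mathfrak n(\eta)}{\lambda\pm i\eta}
=\frac12-\frac1\pi\arctan\frac\lambda\gamma-\frac1\pi\,\frac{\gamma\lambda}{\lambda^2+\gamma^2},
$$
where the two signs are summed before integrating. It satisfies $|F_\gamma-1_{(-\infty,0]}|\lesssim\gamma^2/(\lambda^2+\gamma^2)$. By \eqref{eq_RK} and the Cauchy--Schwarz inequality,
$$
\langle\Pi_K\psi_\nu,\psi_{\nu'}\rangle=\langle F_\gamma(K)\Phi_\nu\psi_\nu,\psi_{\nu'}\rangle+O(b_\nu b_{\nu'}).
$$
For $\eta\geq\gamma$, we have $\|R_K^*\psi_{\nu'}\|\lesssim\min(b_{\nu'}/\gamma,1/\eta)$. So \eqref{eq_int} and \eqref{eq_CR} yield
$$
\big|\big\langle(F_\gamma(K)\Phi_\nu-\Phi_\nu F_\gamma(H))\psi_\nu,\psi_{\nu'}\big\rangle\big|
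\lesssim\int\Big(\frac{b_\nu b_{\nu'}}\gamma\Big(\frac\gamma\eta\Big)^{3/2}+\frac{h^N}{\eta^2}\Big)d\mathfrak n(\eta)\lesssim b_\nu b_{\nu'} .
$$
Therefore
$$
\langle\Pi_K\psi_\nu,\psi_{\nu'}\rangle=\langle\Phi_\nu F_\gamma(H)\psi_\nu,\psi_{\nu'}\rangle+O(b_\nu b_{\nu'}).
$$
The main term does not depend on $K$, and $K=H$ is allowed. Hence $\langle(\Pi_K-\Pi_H)\psi_\nu,\psi_{\nu'}\rangle=O(b_\nu b_{\nu'})$. By symmetry this holds for all pairs of indices. Summing with \eqref{eq_sum} gives $\|\Pi_K\psi\|^2=e_H+O(h^\kappa)$, and we conclude with \eqref{eq_low}. \qed

\section{Weyl laws}\label{sec_weyl}

\subsection{Proof of Theorem \ref{thm_main}}

We first observe that $Q\geq3\kappa$ unless $G=\bH_1$. This is clear for $\kappa=1$. If $\kappa>1$, then some $J_1(\tau)$ is injective, so $n_{r-1}\geq n_1\geq2$. For $r\geq3$, this gives $Q\geq2+2(r-1)+r=3r$. For $r=2$, the dimension $n_1$ is even, so $Q\geq6$ or $G=\bH_1$. On $\bH_1$ we have $Q=4$, $\theta_1=1$ and $\kappa<2$. In all cases, $p_{j,l}>0$ for $l\le j<\kappa$.

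We define $c_{j,l}(x)=c_{j,l}[A(x\,\cdot),V(x\,\cdot)]$. Then $w_0$ is the spectral function of the operator with coefficients frozen at $x$. Its stated expression follows from the Plancherel formula.

\subsubsection{Rescaling}
We may assume $E\geq0$. Fix $x$, and put $\rho=|E-V(x)|^{1/2}$ and $g=|\nabla V(x)|$, where $\nabla=(X_1,\dots,X_{n_1})$. Both numbers stay bounded. For $\rho>0$, we set
$$
\ell=\frac{c_0\rho^2}{g+\rho},\qquad h=h(\rho)=\frac\eps{\rho\ell}=\frac{\eps(g+\rho)}{c_0\rho^3},
$$
and
$$
a(y)=A(xD_\ell y),\qquad W(y)=\rho^{-2}\big(V(xD_\ell y)-E\big).
$$
We have $W(0)=\pm1$, $\ell g\le c_0\rho^2$ and $\ell\le c_0\rho$. So all derivatives of positive order of $a$ and $W$ are $O(c_0)$ on $B_2$. We multiply $a-a(0)$ and $W-W(0)$ by a fixed function in $C_c^\infty(B_2)$ equal to $1$ on $B_1$. For a small fixed $c_0$, Hypothesis \ref{hyp} then holds.

Assume $h\le1$. The change of variables $y\mapsto xD_{\eps/\rho}y$ turns $\rho^{-2}(T(\eps)-E)$ into an operator $K$ as in Section \ref{sec_loc}, and $\eps^Qe_\eps(x,E)=\rho^Qe_K$. On $M$, this change of variables is injective on $B_{2/h}$ when $c_0$ is small. We then extend the induced isometry from $L^2(B_{1/h})$ in any way to a unitary map $L^2(G)\to L^2(M)$.

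By \eqref{eq_scal},
\begin{equation}\label{eq_match}
\rho^Qh^jc_{j,l}[a,W]=\eps^j\rho^{2p_{j,l}}c_{j,l}(x).
\end{equation}
Let $\Delta(x,E)=\eps^Qe_\eps(x,E)-\sum_{j<\kappa}\eps^jw_j(x,E)$. Theorem \ref{thm_loc} and Proposition \ref{prop_model} give $|\Delta|\lesssim\rho^Qh^\kappa$, for either sign of $E-V(x)$.

The condition $h\le1$ means $\rho\geq\rho_0$, where $h(\rho_0)=1$; note that $\rho_0\lesssim\eps^{1/3}$. If $\rho<\rho_0$, we use the preceding construction at the energy $V(x)+\rho_0^2$. By monotonicity in $E$, we get $\eps^Qe_\eps(x,E)\lesssim\rho_0^Q$. By \eqref{eq_match} and $p_{j,l}>0$, we also get $\eps^j|w_j(x,E)|\lesssim\rho_0^Q$. In all cases,
\begin{equation}\label{eq_Delta}
|\Delta(x,E)|\lesssim\eps^\kappa\,\bar\rho^{\,Q-3\kappa}(g+\bar\rho)^\kappa,\qquad\bar\rho=\max(\rho,\rho_0).
\end{equation}
This proves \eqref{eq_pt} whenever $Q\geq3\kappa$.

There remains $G=\bH_1$ with $4/3<\kappa<2$. Put $b=3-4/\kappa\in(0,1)$. Then \eqref{eq_Delta} gives $|\Delta|\lesssim\eps^\kappa(1+|\nabla V|^2|V-E|^{-b})$, the last term being read as $0$ where $\nabla V=0$. This term is locally integrable, uniformly in $E$. Indeed, for $0\le\chi\in C_c^\infty$ and $F_t(\lambda)=\int_0^\lambda(u^2+t)^{-b/2}du$,
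$$
\int\chi\,|\nabla V|^2F_t'(V-E)=-\int F_t(V-E)\sum_iX_i(\chi X_iV),
$$
and the right-hand side stays bounded as $t\to0$.

Thus $\int_\Omega|\Delta|=O(\eps^\kappa)$ for every compact set $\Omega$, on every group. This finishes the proof on $M$.

\subsubsection{The region at infinity}
On $G$, we have $V\geq E_0+\delta$ outside a compact set, for some $\delta>0$. Compactly supported potentials are relatively compact, so $N(\eps,E_0)<\infty$. Let $T(\eps)u=\lambda u$ with $\lambda\le E_0$, and let $\chi\in C^\infty_{l,b}(G)$ be real and supported in $\{V\geq E_0+\delta\}$. Then
$$
\delta\|\chi u\|^2\le\langle(T(\eps)-\lambda)\chi u,\chi u\rangle=\eps^2\int(A\nabla\chi\cdot\nabla\chi)|u|^2 .
$$
Iterating with nested cut-offs gives $\|u\|_{L^2(G\setminus\Omega)}=O(\eps^\infty)\|u\|$ for a large compact set $\Omega$. Hence
\begin{equation}\label{eq_ext}
(1+O(\eps^\infty))\,N(\eps,E)=\int_\Omega e_\eps(x,E)\,dx .
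\end{equation}
As the $w_j$ vanish outside $\Omega$, this proves \eqref{eq_main}. \qed

\subsection{Proof of Corollary \ref{cor}}

In Part (1), $\det(J_1^tJ_1)$ is a non-zero polynomial, bounded by $C\varsigma_1^2$ on the unit ball. The sublevel set estimate for polynomials gives $\theta_1>0$. In Part (2), we have $\varsigma_1\simeq|\tau|$, so $\theta_1=n_2$.

For Part (3), let $k=\lceil r/2\rceil$ and $j<k$, so that $r-j\geq k$. Commuting elements of a free Lie algebra are proportional \cite{Re}. So for each unit vector $X\in\fg_j$, the map $\operatorname{ad}X$ is injective on $\fg_{r-j}$, and $\tau\mapsto J_j(\tau)X$ is onto $\fg_{r-j}^*$. By compactness, the set $\{|\tau|\le1:|J_j(\tau)X|\le Ct\}$ has measure $O(t^{n_{r-j}})$, uniformly in $X$. Summing over a $t$-net of the unit sphere of $\fg_j$, we obtain
$$
\theta_j\geq n_{r-j}-n_j+1 .
$$
Witt's dimension formula \cite{Re} gives $n_2\geq n_1\geq3$, $n_3/n_2=2(n_1+1)/3$, $n_4/n_3=3n_1/4$ and $n_1^i-\frac32n_1^{i/2}\le in_i\le n_1^i$. It follows that $n_{i+1}\geq2n_i$ for all $i\geq2$. If $r=4$, then $\theta_1\geq4$ and $\kappa=2$ is admissible. If $k\geq3$, then
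$$
\theta_j\geq n_k-n_{k-1}+1\geq3\cdot2^{k-3}+1>(k-1)\sum_{i<k}\frac1i,
$$
and $\kappa=k$ is admissible. \qed

\subsection{Proof of Proposition \ref{prop_second}}

Let $f\in C_c^\infty(-\infty,E_0)$ be convex on $[0,\infty)$, with $f(\inf V)>0$. Put $F(v)=\langle\Upsilon_{Q/2-1},f(v+\cdot)\rangle$. On $[0,\infty)$ we have $F''\geq0$, with $F''>0$ where $f>0$. We apply Lemma \ref{lem_fc} (3) to $(\id,V(x\,\cdot),\eps)$. Since $c_{2,0}=0$, \eqref{eq_ext} yields
$$
\eps^Q\tr f(T(\eps))=-\iint f'(E)w_0\,dx\,dE+\eps^2I+O(\eps^3),\qquad I=\int_G\big(c_{2,2}F''(V)-c_{2,1}F'(V)\big).
$$
As $\tr f(T(\eps))=-\int f'(E)N(\eps,E)\,dE$, it suffices to show that $I\neq0$.

Let $\exp(Y_1(t)+\dots+Y_r(t))$, $0\le t\le1$, $Y_j\in\fg_j$, be the bridge from $0$ to $0$ of the diffusion generated by $-\cL_\id$. We identify the coefficients by taking the function $e^{-\lambda}$ in Lemma \ref{lem_fc} (3) and using the Feynman--Kac formula:
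$$
c_{2,1}=-c_{0,0}\,\bE\int_0^1\big(\tfrac12Y_1^2+Y_2\big)V\,dt,\qquad c_{2,2}=\frac{c_{0,0}}2\,\bE\Big(\int_0^1Y_1V\,dt\Big)^2,
$$
where $c_{0,0}>0$ is a constant. After an integration by parts in $x$,
$$
I=-\frac{c_{0,0}}2\int_GF''(V)\ \bE\Big[\int_0^1(Y_1V)^2dt-\Big(\int_0^1Y_1V\,dt\Big)^2\Big]dx .
$$
The expectation is positive wherever $\nabla V\neq0$. This happens somewhere in $\{f(V)>0\}$, because $f(V)$ is a non-zero, non-negative function with compact support. Hence $I<0$. \qed

\section{A group of step three on which H\"ormander's remainder is attained}\label{sec_ex}

In this section we prove Theorem \ref{thm_ex}. The central frequency varies continuously, and this normally averages out any clustering of eigenvalues. We construct closed orbits whose action does not depend on it.

\subsection{The group}

Let $u=(t_1,t_2,v_1,\dots,v_5)\in\bR^{12}$, where $v_j\in\bR^2$ has polar coordinates $(\rho_j,\vartheta_j)$. Let $x=(u,y)\in\bR^{13}$. We set
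$$
(\ell_1,\dots,\ell_5)=(t_1,\ t_1,\ t_2,\ t_2-t_1,\ 2t_1-t_2),\qquad P=t_1^2+t_2^2+2\rho_1^2+14\rho_2^2-12\rho_3^2,
$$
and define quadratic forms $\mathsf a_i(u)$ by
$$
\sum_{i=1}^{13}\mathsf a_i\,dx_i=P\,dy-\sum_{j=1}^5\ell_j\rho_j^2\,d\vartheta_j .
$$
On $\bR^{13}_x\times\bR^{12}_\sigma\times\bR_z$, with weights $1,2,3$, we consider
$$
X_i=\partial_{x_i}+\nabla_u\mathsf a_i\cdot\partial_\sigma+\mathsf a_i\partial_z,\qquad S_k=\partial_{\sigma_k}+u_k\partial_z .
$$
If $\partial_i\mathsf a_j-\partial_j\mathsf a_i=\sum_kB_{ij}^ku_k$, then $[X_i,X_j]=\sum_kB_{ij}^kS_k$ and $[X_i,S_k]=\delta_{ik}\partial_z$. These linear forms span the dual of $\bR^{12}$: the derivatives of $P$ give $t_1,t_2,v_1,v_2,v_3$, and the $t_2$-derivatives of the remaining coefficients give $v_4,v_5$. So the homogeneous fields $X_i,S_k,\partial_z$ span a Lie algebra generated by the $X_i$, and they are independent at each point. They are therefore the left-invariant fields of a stratified group law on $\bR^{26}$ \cite[Section 4.2]{BLU}. This is our group $G$. It has step three and $Q=40$.

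The matrix $A$ is diagonal. Its entries are $4$ for $t_1$, $1$ for $v_1$, $\frac14$ for $y$, and $\delta^2$ for $t_2,v_2,\dots,v_5$, where $\delta>0$ will be small. For $\tau>0$ and $\eta\in\bR$, the operator
$$
\mathsf H(\tau,\eta)=\sum_{j\le12}A_{jj}(-i\partial_{u_j}+\tau\mathsf a_j)^2+\tfrac14(\eta+\tau P)^2\qquad\text{on }L^2(\bR^{12})
$$
is the image of $\cL_A$ in an irreducible representation with smooth vectors $\cS(\bR^{12})$. As $\cL_A$ is a positive Rockland operator, $\mathsf H$ has a discrete positive spectrum, and its powers define the topology of $\cS(\bR^{12})$ \cite{FR}.

For $m\in\bN$, we restrict $\mathsf H$ to the invariant sector of functions $e^{im(\vartheta_1+\dots+\vartheta_5)}\varphi(t,\rho)$. There it is a real Schr\"odinger operator on a connected domain. Its lowest eigenvalue is thus simple and analytic in $(\tau,\eta)$, with $\varphi$ real. We denote this eigenvalue by $\lambda(\eta)$ when $\tau=m$. By scaling, it equals $s^2\lambda(\eta/s)$ when $\tau=ms^3$.

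\subsection{A band with a flat bottom}

\begin{lemma}\label{lem_band}
One can choose $\delta$, $m$, a regular value $E_*$ of $\lambda$ and a bounded component $I$ of $\{\lambda<E_*\}$ so that the function $L(E)=|\{\eta\in I:\lambda(\eta)<E\}|$ satisfies
$$
L(E_1)/\sqrt{E_1}>L(E_*)/\sqrt{E_*}\qquad\text{for some }E_1\in(0,E_*).
$$
\end{lemma}

\begin{proof}
The number $m^{-1}\lambda(-mp)$ is the bottom of the quadratic form
$$
\mathsf q(\varphi)=\int\frac1m\big(4|\partial_{t_1}\varphi|^2+|\partial_{\rho_1}\varphi|^2+\delta^2|\partial'\varphi|^2\big)+m\Big(f_0^2+f_1^2+\delta^2\sum_{j=2}^5f_j^2\Big)|\varphi|^2 .
$$
Here the measure is $dt\prod\rho_jd\rho_j$, the gradient $\partial'$ is taken in $(t_2,\rho_2,\dots,\rho_5)$, and
$$
f_0=\tfrac12(P-p),\qquad f_j=\ell_j\rho_j-\rho_j^{-1}.
$$
On the surface $f_1=\dots=f_5=0$ we have $0<t_1<t_2<2t_1$ and
\begin{equation}\label{eq_P}
P=t_1^2+t_2^2+\frac{16}{t_1}-\frac{12}{t_2}.
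\end{equation}
As $t_2$ goes from $t_1$ to $2t_1$, this increases from $2\Xi(t_1)$ to $5\Xi(t_1)$, where $\Xi(t)=t^2+2/t$. The function $\Xi$ has its minimum $3$ at $t=1$. We fix a small $\beta>0$ and put $\beta'=\beta^{3/2}$.

\emph{Upper bound.} For $p\in[6+\beta',15-\beta']$, the functions $f_0,\dots,f_5$ have a common zero with $t_1=\rho_1=1$, which stays in a compact set. At this point, $f_0$ and $f_1$ both have gradient $(1,2)$ in $(t_1,\rho_1)$. The operator $-4\partial_t^2-\partial_\rho^2+2(t+2\rho)^2$ on $\bR^2$ has bottom $4$. Take a compactly supported test function for it with energy less than $4+\beta$, and multiply by a bump of width $\sqrt\delta$ in the other five variables. Centre the product at the common zero and shrink it by $m^{-1/2}$. Its energy is at most $4+\beta+O(\sqrt\delta)+O(m^{-1/2})$. Taking $\delta$ small and then $m$ large, we get
\begin{equation}\label{eq_up}
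m^{-1}\lambda(-mp)<4+2\beta,\qquad6+\beta'\le p\le15-\beta' .
\end{equation}

\emph{Lower bound.} Let $p=6-\beta'$ or $p=15+\beta'$. We use the inequality $m^{-1}|Y\varphi|^2+mf^2|\varphi|^2\geq\pm fY|\varphi|^2$ and integrate by parts. Pairing $2\partial_{t_1}$ with $f_0$ and $\partial_{\rho_1}$ with $f_1$ gives $\mathsf q\geq\pm4t_1$. The opposite pairing gives $\mathsf q\geq4\rho_1+f_0/\rho_1$. Also $\int|f_0||\varphi|^2\le m^{-1/2}(\|\varphi\|^2+\mathsf q(\varphi))$. Therefore $\mathsf q\geq4+4\beta-o(1)$ as $m\to\infty$ on functions supported in any one of the sets
$$
\{t_1>1+\beta\},\qquad\{t_1<-1-\beta\},\qquad\{\rho_1>1+\beta\}.
$$

We claim that $\sum_{j=0}^5f_j^2$ has a positive infimum on the set $\{|t_1|<1+2\beta,\ \rho_1<1+2\beta\}$. Suppose that all the $f_j$ tend to $0$ along a sequence. Then $\rho_1$ stays away from $0$ and, along a subsequence, $t_1$ and $\rho_1^{-2}$ have a common limit $t_1=1+O(\beta)$. Since $f_j^2\geq-4\ell_j$ for $j\geq1$, we may also assume that $t_2$ has a limit in $[t_1,2t_1]$. Then $\rho_2^2\to1/t_1$ and $\rho_3^2\to1/t_2$. By \eqref{eq_P}, we obtain $6\le p\le15+O(\beta^2)$, which is false for small $\beta$. This proves the claim, so $\mathsf q\gtrsim m$ on this fourth set.

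A quadratic partition of unity in $(t_1,\rho_1)$ subordinate to the four sets costs $O(1/m)$. Hence, for large $m$,
\begin{equation}\label{eq_lo}
m^{-1}\lambda(-mp)>4+\tfrac72\beta,\qquad p\in\{6-\beta',\,15+\beta'\}.
\end{equation}

Let $E_1=(4+2\beta)m$, and let $E_*$ be a regular value between $(4+3\beta)m$ and $(4+\frac72\beta)m$. Let $I$ be the component containing the values $\eta=-mp$ of \eqref{eq_up}. By \eqref{eq_up} and \eqref{eq_lo}, for small $\beta$,
$$
\frac{L(E_*)}{L(E_1)}\le\frac{9+2\beta^{3/2}}{9-2\beta^{3/2}}<\sqrt{\frac{E_*}{E_1}}. \qedhere
$$
\end{proof}

\subsection{A well with constant action}

Put $\lambda_0=\min_I\lambda>0$. We call a \emph{well} an even function $U\in C_c^\infty(\bR)$ that is non-increasing on $y\geq0$, equals $E_*-y^2$ near $0$, and satisfies $U'(y)<0$ whenever $y>0$ and $U(y)\geq\lambda_0/2$. Its width $\mathsf w(E)=|\{U>E\}|$ has a negative derivative on $[\lambda_0/2,E_*)$. If we add to $\mathsf w'$ a function in $C_c^\infty(\lambda_0/2,E_*)$ and keep this sign, we obtain on this interval the width of another well.

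The set $\{(y,\eta):\eta\in\bar I,\ \lambda(\eta)=U(y)\}$ is a simple closed curve. It is a regular level curve, because $E_*$ is a regular value. So for $s$ near $1$ it deforms to a regular closed curve $\mathcal C_s\subset\{s^2\lambda(\eta/s)=U(y)\}$. The enclosed area is the smooth function
$$
S(s)=s\int_{I'}\mathsf w\big(s^2\lambda(\eta)\big)\,d\eta,
$$
where $I'$ is a small neighbourhood of $\bar I$.

\begin{lemma}\label{lem_well}
There is a well for which $S$ is constant near $s=1$.
\end{lemma}

\begin{proof}
We have
$$
S'(1)=\int_{\lambda_0}^{E_*}\big(-\mathsf w'(E)\big)\big(L(E)-2EL'(E)\big)\,dE .
$$
Now $L-2EL'=-2E^{3/2}(L/\sqrt E)'$. By Lemma \ref{lem_band} and $L(\lambda_0)=0$, this function takes both signs on open intervals. Adding a suitable non-negative bump to $-\mathsf w'$, we may thus assume $S'(1)=0$.

To remove the higher-order terms, we solve an equation of Abel type. Put $t=-2\log s$ and $b(\eta)=\log(\lambda(\eta)/\lambda_0)\geq0$. We add $g(\log(\lambda_0/E))$ to $\mathsf w(E)$, with $g$ smooth, supported near $0$ and small in $C^1$. The new area is constant near $s=1$ if, for $t$ near $0$,
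\begin{equation}\label{eq_abel}
\int_Ig(t-b(\eta))\,d\eta=F(t):=\frac{S(1)-S(s)}s .
\end{equation}
We have $F(t)=O(t^2)$. Let $F_\varrho$ be $F$ cut off smoothly at scale $\varrho$, with support in $[-\varrho,\varrho]$. Then $\|F_\varrho\|_{H^{9/4}(\bR)}=O(\varrho^{1/4})$.

The analytic function $b$ has finitely many zeros in $I$. Near each of them it is an even power of a local coordinate. Let $q\geq2$ be the largest of these powers, and let $\chi$ be a cut-off to small neighbourhoods of the zeros, equal to $1$ near them. Then, with $c>0$,
$$
\mathsf k(\zeta):=\int e^{-\zeta b(\eta)}\chi(\eta)\,d\eta=c\,\zeta^{-1/q}(1+o(1))\qquad\text{as }|\zeta|\to\infty,\ \RE\zeta\geq0 .
$$
So $|1/\mathsf k(\zeta)|\lesssim|\zeta|^{1/2}$ on a half-plane $\RE\zeta\geq\zeta_0$. Let $g$ be the function whose Laplace transform on this half-plane is that of $F_\varrho$ divided by $\mathsf k$. It is smooth and, by the Paley--Wiener theorem, supported in $[-\varrho,\infty)$. It satisfies $\int g(t-b)\chi\,d\eta=F_\varrho(t)$, and $e^{-\zeta_0t}g$ is $O(\varrho^{1/4})$ in $H^{7/4}(\bR)\subset C^1$.

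For $|t|\le\varrho$, this equation involves only the values of $g$ on $[-\varrho,\varrho]$ and the points where $b\le2\varrho$. For small $\varrho$, we may therefore drop $\chi$ and multiply $g$ by a fixed cut-off near $0$. This solves \eqref{eq_abel} with $g$ as small in $C^1$ as we wish.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ex}}

We fix $U$ as in Lemma \ref{lem_well}, and take $\eps=S(1)/(2\pi(n+\frac12))$ with $n\in\bN$.

\subsubsection{Quasimodes in one representation}
All the curves $\mathcal C_s$ satisfy the Bohr--Sommerfeld--Maslov condition. Put $D=-i\eps\partial_y$ and $\lambda_s(\eta)=s^2\lambda(\eta/s)$. Below, all functions of $\eta$ are cut off outside a neighbourhood of $\bar I$. The WKB construction \cite[Section 1.4]{Du} gives unit vectors $c_s\in L^2(\bR_y)$, microlocalised on $\mathcal C_s$, with
$$
(\lambda_s(D)-U)c_s=O(\eps^2),\qquad\partial_s^jc_s=O(\eps^{-j}).
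$$
Let $\tau=ms^3$, and let $\varphi_s(\eta)\in\cS(\bR^{12})$ be the normalised ground state in our sector, with real radial part. Then $\partial_\eta\varphi_s\perp\varphi_s$, so we may define $\tilde\varphi_s=i(\mathsf H(\tau,\eta)-\lambda_s)^{-1}\partial_\eta\varphi_s$ in the sector. We set
$$
F_\tau=\varphi_s(D)c_s+\eps\,\tilde\varphi_s(D)(U'c_s).
$$
We have $[\varphi_s(D),U]=-i\eps(\partial_\eta\varphi_s)(D)U'+O(\eps^2)$, so the terms of order $\eps$ cancel:
\begin{equation}\label{eq_qm}
\|(\mathsf H(\tau,D)-U)F_\tau\|_{L^2(\bR^{13})}=O(\eps^2).
\end{equation}
After a cut-off and a normalisation, $F_\tau$ has norm one and a fixed compact support in $y$. The functions $\eps^j\partial_\tau^jF_\tau$ are bounded in $L^2(\bR_y;\cS(\bR^{12}))$.

\subsubsection{Quasimodes on the group}
Let $g(\beta,\tau)\in C_c^\infty(\bR^{12}\times\bR)$ be supported near $(0,m)$. With $b=\beta/\tau$, we set
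$$
\Psi_g(u,y,\sigma,z)=C_\eps\iint e^{i(\tau z+\beta\cdot\sigma+\tau\sum_j\mathsf a_j(b)x_j)/\eps^3}\,F_\tau\Big(\frac{u+b}\eps,y\Big)\,g(\beta,\tau)\,d\beta\,d\tau .
$$
By the Plancherel formula in $(\sigma,z)$, the map $g\mapsto\Psi_g$ is an isometry when $C_\eps$ is a suitable constant times a power of $\eps$. Since
$$
\mathsf a_j(u)+b\cdot\nabla\mathsf a_j(u)+\mathsf a_j(b)=\mathsf a_j(u+b),
$$
the operator $\eps^2\cL_A$ acts under the integral as $\mathsf H(\tau,D)$. So \eqref{eq_qm} gives
\begin{equation}\label{eq_qmG}
\|(\eps^2\cL_A-U(y))\Psi_g\|\le C\eps^2\|\Psi_g\| .
\end{equation}

We fix a small $\varpi>0$ and a normalised $g$ such that $\sum_{\mathbf n\in\bZ^{13}}|g(\cdot+\varpi\mathbf n)|^2$ is constant. Then $\Psi_g$ is $O(\eps^\infty)$ in $L^2$ outside a fixed compact set. For large $u$, this follows from the decay of $F_\tau$. For bounded $u$ and large $(\sigma,z)$, each integration by parts in $(\beta,\tau)$ gains $\eps^2/|(\sigma,z)|$.

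Translating $\Psi_g$ in $(\sigma,z)$ by a point of the lattice $2\pi\varpi^{-1}\eps^3\bZ^{13}$ multiplies $g$ by a character of $\bR^{13}/\varpi\bZ^{13}$. By the choice of $g$, these translates are orthonormal, and \eqref{eq_qmG} holds on their span. Keeping the lattice points in the unit ball, we obtain a space of dimension $\simeq\eps^{-39}=\eps^{1-Q}$. Its unit vectors are all $O(\eps^\infty)$ in $L^2$ outside a fixed compact set $\Omega$.

Choose a smooth $V\geq0$ equal to $E_*-U(y)$ on $\Omega$ and to $E_*+2$ near infinity, and take $E_0=E_*+1$. On our space, $\|(T(\eps)-E_*)\Psi\|\le C\eps^2\|\Psi\|$. The spectral theorem gives the stated number of eigenvalues. Finally, $\int w_0(x,E)\,dx$ is Lipschitz in $E$. So the error in \eqref{eq_main} with $\kappa=1$ is at least $c'\eps$ at one of the energies $E_*\pm2C\eps^2$. \qed

\end{document}
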